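\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\font\cmssl=cmss10 at 12 pt

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{A short proof of the integrability theorem for
$B_{n}$-generalized pseudo-K\"{a}hler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} Cort\'es and David characterized $B_{n}$-generalized
pseudo-K\"{a}hler structures by conditions on tensor fields on the base
manifold, with one statement for odd $n$ and one for even $n$. We give a short,
self-contained proof of both. They follow from a single criterion, which asks
that the structure be parallel for an explicit connection and that two explicit
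forms vanish on certain subbundles. The criterion does not depend on the parity
of $n$, and it also covers the null case excluded by Cort\'es and David.

\tableofcontents

\section{Introduction}

A generalized K\"{a}hler structure is defined by two commuting generalized
complex structures on $TM\oplus T^{*}M$. By a theorem of Gualtieri
\cite{gualtieri-thesis}, it can also be described on $M$ itself, by a metric and
two complex structures which are parallel for connections with opposite skew
torsion. Hitchin obtained these connections directly from the Courant bracket
\cite{hitchin-brackets} and used this to prove Gualtieri's theorem
\cite{hitchin-lectures}. In \cite{gualtieri-branes} Gualtieri combined them into
a generalized Bismut connection, and expressed the generalized K\"{a}hler
condition as parallelism together with a condition on the type of the torsion.
The connection was extended to transitive Courant algebroids by
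Garcia-Fernandez \cite{garcia}.

Adding a trivial line bundle to $TM\oplus T^{*}M$ leads to the geometry of type
$B_{n}$ studied by Rubio \cite{rubio}. The bundle now has odd rank, so the
analogue $\cF$ of a generalized complex structure has a kernel, spanned by a
section $u_{0}$. Cort\'es and David \cite{CD} introduced pseudo-K\"{a}hler
structures in this setting and proved the counterpart of Gualtieri's theorem
(Theorems 17 and 20 of \cite{CD}, summarized there as Theorems 3 and 4; we use
the numbering of the arXiv version). Their proof starts from two results of
\cite{rubio}: the invariance of $\cF$ under the Dorfman Lie derivative along
$u_{0}$, and a Lie algebroid formula for the bracket between the eigenbundles of
$\cF$. It then computes the brackets of several model subbundles and rearranges
the resulting equations, separately for the two parities. More recently,
Cort\'es, David and Mirea \cite{CDM}, extending \cite{moscow}, showed that
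integrability is equivalent to the existence of a torsion-free generalized
connection preserving the structure. That result also uses the invariance along
$u_{0}$, and it does not address the tensorial conditions.

In this paper we reprove the two theorems of \cite{CD} from the definitions,
with one bracket computation and no external results. The strategy is that of
Hitchin and Gualtieri in the exact case, and the sorting of arguments by
eigenbundles also occurs in \cite{moscow,CDM}. Two further observations make it
work in type $B_{n}$. First, if brackets of sections of the $i$-eigenbundle $L$
are tested against $L^{\perp}=L\oplus\C u_{0}$, then $u_{0}$ needs no separate
treatment. Second, the connections in \cite{CD} come from a metric connection on
a bundle of rank $n+1$, on which both parities are handled by the same
calculation.\\

{\bf Structure of the paper and main results.} Section \ref{preliminary}
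contains the definitions. A $B_{n}$-generalized almost pseudo-Hermitian
structure $(\cG,\cF)$ splits the Courant algebroid as $E=E_{+}\oplus E_{-}$. We
write $W_{\pm}\subset (E_{\pm})_{\C}$ for the sum of the $i$-eigenbundle and the
kernel of $\cF\vert_{E_{\pm}}$. The forms $(H,F)$ which twist the bracket define
a $3$-form $\Omega$ on $E$, see (\ref{forms}), and, together with $\cG$, a
connection $D$ on $E$, see (\ref{def-D}). Our criterion is the following.

\begin{thm}\label{criterion}
In any dimension and signature, $(\cG,\cF)$ is a $B_{n}$-generalized
pseudo-K\"{a}hler structure if and only if
$$
D\cF=0,\qquad F\vert_{\Lambda^{2}W_{-}}=0,\qquad
\Omega\vert_{\Lambda^{3}W_{+}}=0,\qquad \Omega\vert_{\Lambda^{3}W_{-}}=0 .
$$
\end{thm}

In Section \ref{components} we write $\cF$ and $W_{\pm}$ in terms of tensor
fields on $M$. In Section \ref{integrability} we state the theorems of Cort\'es
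and David in full (Theorems \ref{odd} and \ref{even}), prove Theorem
\ref{criterion}, and deduce them from it. Remark \ref{null} deals with the null
case. The examples on Lie groups in \cite{CD} are applications of these theorems
and are not considered here.

\section{Preliminary material}\label{preliminary}

We use the conventions of \cite{CD,rubio}. Sections may be local, and real
multilinear objects are extended complex multilinearly.

Let $M$ be an $n$-dimensional manifold, and let $F\in\Omega^{2}(M)$ and
$H\in\Omega^{3}(M)$ satisfy $dF=0$ and $dH=-F\wedge F$. The associated
{\cmssl Courant algebroid of type $B_{n}$} is $E=TM\oplus T^{*}M\oplus\R$, with
anchor the projection $\pi:E\to TM$. For sections
$$
u=X+\alpha+\lambda,\qquad v=Y+\beta+\mu,\qquad w=Z+\gamma+\nu
$$
its scalar product is
$\langle u,v\rangle=\frac12(\alpha(Y)+\beta(X))+\lambda\mu$ and its Dorfman
bracket is
\begin{align}
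\nonumber [u,v]={}&\mathcal L_{X}Y+\mathcal L_{X}\beta-\iota_{Y}d\alpha
+2\mu\, d\lambda-H(X,Y,\cdot)\\
\label{dorfman}&-2\mu\,\iota_{X}F+2\lambda\,\iota_{Y}F+X(\mu)-Y(\lambda)+F(X,Y).
\end{align}
We denote by $e$ the constant section $1$ of the summand $\R$. We regard $F$ and
$H$ as forms on $E$ by means of $\pi$, and define three more $3$-forms on $E$:
\begin{equation}\label{forms}
\begin{gathered}
\Phi(u,v,w):=\lambda F(Y,Z)+\mu F(Z,X)+\nu F(X,Y),\\
\Theta:=\Phi-\tfrac12H,\qquad \Omega:=H-\Phi .
\end{gathered}
\end{equation}
None of them depends on the covector parts of its arguments.

\subsection{Generalized metrics}

As in the theorems of \cite{CD}, the {\cmssl generalized metric} $\cG$ is taken
in standard form. (Every admissible generalized metric has this form up to
isomorphism, see \cite{baraglia,CD}.) Thus $\cG$ is the orthogonal decomposition
of $E$ into
$$
E_{+}=\{X+\iota_{X}g+\lambda\mid X\in TM,\ \lambda\in\R\},\qquad
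E_{-}=\{X-\iota_{X}g\mid X\in TM\},
$$
where $g$ is a pseudo-Riemannian metric on $M$. We put
$\cG^{\mathrm{end}}:=\pm\mathrm{Id}$ on $E_{\pm}$. Dropping the covector part,
we identify $E_{+}$ with $TM\oplus\R e$ and $E_{-}$ with $TM$. The scalar
products become $g(X,Y)+\lambda\mu$ and $-g(X,Y)$ respectively.

\begin{notation}{\rm
The vectors $g$-dual to $F(Z,\cdot)$ and $H(Z,Y,\cdot)$ are written $F(Z)$ and
$H(Z,Y)$. The symbols $H(Z)$ and $A\otimes B$ stand for the endomorphisms
$Y\mapsto H(Z,Y)$ and $Y\mapsto g(A,Y)B$ of $TM$.}
\end{notation}

Let $\nabla$ be the Levi-Civita connection of $g$, extended to $E$ by
$\nabla e=0$. It preserves $\langle\cdot,\cdot\rangle$ and $E_{\pm}$. Let $D$ be
the connection on $E$ which preserves $E_{\pm}$ and satisfies
\begin{equation}\label{def-D}
\langle D_{Z}v,w\rangle=\langle\nabla_{Z}v,w\rangle+\Theta(Z,v,w),\qquad
Z\in TM,\quad v,w\in\Gamma(E_{\pm}).
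\end{equation}
It is metric because $\Theta$ is skew. Explicitly,
$D_{Z}=\nabla_{Z}+\frac12H(Z)$ on $E_{-}$, and on $E_{+}$
\begin{equation}\label{D-plus}
D_{Z}(Y+\mu e)=\nabla_{Z}Y-\tfrac12H(Z,Y)-\mu F(Z)+\big(Z(\mu)+F(Z,Y)\big)e .
\end{equation}

\subsection{$B_{n}$-generalized pseudo-K\"{a}hler structures}

A {\cmssl $B_{n}$-generalized almost complex structure} is given by an isotropic
subbundle $L\subset E_{\C}$ of rank $n$ with $L\cap\bar L=0$. The line
$(L\oplus\bar L)^{\perp}$ is spanned by a real section $u_{0}$ with
$\langle u_{0},u_{0}\rangle=(-1)^{n}$. The structure is identified with the real
skew-symmetric endomorphism $\cF$ which acts by $i$, $-i$, $0$ on $L$, $\bar L$,
$u_{0}$, so that
\begin{equation}\label{square}
\cF^{2}=-\mathrm{Id}+(-1)^{n}\langle\cdot,u_{0}\rangle u_{0}.
\end{equation}
It is {\cmssl integrable} if $[\Gamma(L),\Gamma(L)]\subset\Gamma(L)$.

The pair $(\cG,\cF)$ is {\cmssl $B_{n}$-generalized almost pseudo-Hermitian} if
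$\cF$ preserves $E_{\pm}$. From now on we fix such a pair and put
$$
L_{\pm}:=L\cap(E_{\pm})_{\C},\qquad W_{\pm}:=L^{\perp}\cap(E_{\pm})_{\C}.
$$
Then $L=L_{+}\oplus L_{-}$ and
$L^{\perp}=L\oplus\C u_{0}=W_{+}\oplus W_{-}$. The endomorphism
$\cG^{\mathrm{end}}\cF$ is the $B_{n}$-generalized almost complex structure with
$i$-eigenbundle $L_{+}\oplus\bar L_{-}$. The pair $(\cG,\cF)$ is
{\cmssl $B_{n}$-generalized pseudo-K\"{a}hler} if both $\cF$ and
$\cG^{\mathrm{end}}\cF$ are integrable.

A skew-symmetric endomorphism has even rank, so $u_{0}$ lies in the summand of
odd rank: in $E_{-}$ if $n$ is odd and in $E_{+}$ if $n$ is even. In that
summand $W_{\pm}=L_{\pm}\oplus\C u_{0}$, and in the other one $W_{\pm}=L_{\pm}$.
In both summands
\begin{equation}\label{W}
W_{\pm}+\bar W_{\pm}=(E_{\pm})_{\C},\qquad
W_{\pm}^{\perp}\cap(E_{\pm})_{\C}=L_{\pm}.
\end{equation}

\section{Components of $B_{n}$-generalized almost pseudo-Hermitian
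structures}\label{components}

Put $J_{-}:=\cF\vert_{E_{-}}$. Since $\cF$ is skew-symmetric, on $E_{+}$ it has
the form
\begin{equation}\label{block}
\cF e=\xi,\qquad \cF Y=J_{+}Y-g(\xi,Y)e,\quad Y\in TM,
\end{equation}
with $\xi$ a vector field and $J_{+}$ a $g$-skew-symmetric endomorphism of $TM$.
Let $p=\eta+ce$, with $\eta\in\mathfrak X(M)$, be the $E_{+}$-part of $u_{0}$.
The {\cmssl components} of $(\cG,\cF)$ in the sense of \cite{CD} are $g$,
$J_{\pm}$ and
$$
\begin{array}{lll}
X_{+}:=\xi,\quad X_{-}:=u_{0}\in\Gamma(E_{-})&\text{for odd }n&(\text{here }p=0),\\[2pt]
X_{+}:=\eta,\quad X_{-}:=\xi,\quad c_{+}:=c&\text{for even }n&(\text{here }p=u_{0}).
\end{array}
$$
Working with $\xi$, $\eta$ and $c$ lets us treat both parities together. We have
$\cF p=0$, and $\cF\xi=-e+cp$ by (\ref{square}). In view of (\ref{block}), these
equations say that
\begin{equation}\label{relations}
J_{+}\eta=-c\xi,\qquad g(\xi,\eta)=0,\qquad J_{+}\xi=c\eta,\qquad
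g(\xi,\xi)=1-c^{2}.
\end{equation}
For even $n$ we also have $g(\eta,\eta)=1-c^{2}$, since $p$ has norm one.

Let $S_{\pm}\subset(TM)_{\C}$ be the $i$-eigenbundle of $J_{\pm}$, denoted by
$T^{(1,0)}_{J_{\pm}}M$ in \cite{CD}. Then $W_{-}=S_{-}\oplus\C X_{-}$ for odd
$n$, and $W_{-}=S_{-}$ for even $n$. The next lemma describes $W_{+}$. Its
hypothesis is automatic for odd $n$.

\begin{lem}\label{linear}
Assume that $c^{2}\neq1$ everywhere and put $V:=(\xi-ic\eta)/(1-c^{2})$. Then
\begin{gather*}
(TM)_{\C}=S_{+}\oplus\bar S_{+}\oplus\mathrm{span}_{\C}\{\xi,\eta\},\qquad
S_{+}=L_{+}\cap(TM)_{\C},\\
W_{+}=S_{+}\oplus\mathrm{span}_{\C}\{\xi+ie,\,p\},\qquad V+ie\in\Gamma(L_{+}).
\end{gather*}
\end{lem}

\begin{proof}
The bundle $\mathrm{span}\{\xi,\eta\}$ is non-degenerate and $J_{+}$-invariant,
and the eigenvalues $\pm ic$ of $J_{+}$ on it are different from $\pm i$. On its
orthogonal complement in $TM$ we have $\cF=J_{+}$ and $J_{+}^{2}=-\mathrm{Id}$,
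by (\ref{block}) and (\ref{square}). This gives the first line.

The bundle $(E_{+})_{\C}$ is spanned by $S_{+}$, $\bar S_{+}$, $e$, $p$, $\xi$,
and $W_{+}$ is its image under $\cF+i$. The description of $W_{+}$ follows from
$$
(\cF+i)e=\xi+ie,\qquad(\cF+i)p=ip,\qquad(\cF+i)\xi=i(\xi+ie)+cp .
$$
The last section lies in $L_{+}$, because $\xi\perp u_{0}$, and it equals
$i(1-c^{2})(V+ie)$.
\end{proof}

\section{Integrability in terms of components}\label{integrability}

\subsection{Statement of results}

The next two theorems are Theorems 17 and 20 of \cite{CD}. In both, $Z$ is an
arbitrary vector field.

\subsubsection{The case of odd $n$}

Consider the connections on $TM$
$$
\nabla^{-}_{Z}:=\nabla_{Z}+\tfrac12H(Z),\qquad
\nabla^{+}_{Z}:=\nabla_{Z}-\tfrac12H(Z)-J_{+}F(Z)\otimes X_{+}.
$$

\begin{thm}\label{odd}
For odd $n$, the pair $(\cG,\cF)$ is $B_{n}$-generalized pseudo-K\"{a}hler
exactly when it has the following properties:

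i) $\nabla^{\pm}$ preserves $S_{\pm}$, $\nabla^{-}_{Z}X_{-}=0$ and
$\nabla^{+}_{Z}X_{+}=-J_{+}F(Z)$;

ii) $H=0$ on $\Lambda^{3}S_{\pm}$, $\iota_{X_{+}}H=iF$ on $\Lambda^{2}S_{+}$,
$\iota_{X_{-}}H=F=0$ on $\Lambda^{2}S_{-}$, and $\iota_{X_{-}}F=0$.
\end{thm}

\subsubsection{The case of even $n$}

Suppose that $X_{\pm}$ are nowhere null, that is, $c_{+}^{2}\neq1$ everywhere.
Consider the connections on $TM$
\begin{align*}
D^{-}_{Z}&:=\nabla_{Z}+\tfrac12H(Z),\\
D^{+}_{Z}&:=\nabla_{Z}-\tfrac12H(Z)
+\frac{c_{+}F(Z)\otimes X_{+}-J_{+}F(Z)\otimes X_{-}}{1-c_{+}^{2}}.
\end{align*}

\begin{thm}\label{even}
For even $n$ and nowhere null $X_{\pm}$, the pair $(\cG,\cF)$ is
$B_{n}$-generalized pseudo-K\"{a}hler exactly when it has the following
properties:

i) $D^{\pm}$ preserves $S_{\pm}$, $\mathcal L_{X_{+}}X_{-}=0$, and
$$
\nabla_{Z}X_{+}=-\tfrac12H(X_{+},Z)+c_{+}F(Z),\qquad
\nabla_{Z}X_{-}=-\tfrac12H(X_{-},Z)-J_{+}F(Z);
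$$

ii) $F=0$ on $\Lambda^{2}S_{-}$, $H=0$ on $\Lambda^{3}S_{\pm}$, and on
$\Lambda^{2}S_{+}$
$$
\iota_{X_{+}+ic_{+}X_{-}}H=0,\qquad F=-i\,\iota_{X_{-}}H;
$$

iii) $dc_{+}=\iota_{X_{+}}F$.
\end{thm}

\subsection{Proofs of Theorems \ref{criterion}, \ref{odd} and \ref{even}}

\subsubsection{The general criterion}

Put $T(u,v,w):=\langle[u,v],w\rangle$. The following formula is the only bracket
computation we need. In the language of \cite{gualtieri-branes}, it computes the
torsion of $\nabla$, viewed as a generalized connection.

\begin{lem}\label{bracket}
For sections $u,v,w$ of $E_{\C}$ with anchors $X,Y,Z$,
\begin{equation}\label{T}
T(u,v,w)=\langle\nabla_{X}v,w\rangle-\langle\nabla_{Y}u,w\rangle
+\langle\nabla_{Z}u,v\rangle+\Theta(u,v,w).
\end{equation}
On triples of pairwise orthogonal sections, $T$ is alternating and
\begin{equation}\label{T-cyclic}
T(u,v,w)=\sum_{\mathrm{cyclic}}\langle\nabla_{\pi u}v,w\rangle+\Theta(u,v,w).
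\end{equation}
\end{lem}

\begin{proof}
Pairing (\ref{dorfman}) with $w$ gives
\begin{align*}
T(u,v,w)={}&\tfrac12\big(\gamma(\mathcal L_{X}Y)+(\mathcal L_{X}\beta)(Z)
-d\alpha(Y,Z)\big)\\
&+\nu X(\mu)-\nu Y(\lambda)+\mu Z(\lambda)+\Theta(u,v,w).
\end{align*}
Since $\nabla$ is torsion-free, we have
$\mathcal L_{X}Y=\nabla_{X}Y-\nabla_{Y}X$ and
$$
(\mathcal L_{X}\beta)(Z)=(\nabla_{X}\beta)(Z)+\beta(\nabla_{Z}X),\qquad
d\alpha(Y,Z)=(\nabla_{Y}\alpha)(Z)-(\nabla_{Z}\alpha)(Y).
$$
Collecting the derivatives along $X$, $Y$ and $Z$ yields (\ref{T}). The
remaining claims hold because
$\langle\nabla a,b\rangle=-\langle\nabla b,a\rangle$ for orthogonal sections
$a,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For subbundles $A,B,C$ we write $T(A,B,C)=0$ if $T$ vanishes on all triples of
sections of them.

{\it Step 1: splitting the conditions.} Call a triple of sections of $L^{\perp}$
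{\cmssl good} if at least two of them are sections of $L$. The members of a good
triple are pairwise orthogonal, so $T$ is alternating on good triples. As
$L=(L^{\perp})^{\perp}$, the structure $\cF$ is integrable if and only if $T$
vanishes on all good triples.

The projections onto $E_{\pm}$ preserve $L$ and $L^{\perp}$. It is therefore
enough to test good triples in which each member lies in $W_{+}$ or in $W_{-}$.
Up to order, such a triple has type $(L_{\pm},L_{\pm},W_{\pm})$ or
$(W_{\mp},L_{\pm},W_{\pm})$. Conversely, every triple of these types is good,
because $W_{+}=L_{+}$ or $W_{-}=L_{-}$. Hence $\cF$ is integrable if and only
if, for both choices of sign,
\begin{equation}\label{pure}
T(L_{\pm},L_{\pm},W_{\pm})=0
\end{equation}
and $T(W_{\mp},L_{\pm},W_{\pm})=0$.

Passing to $\cG^{\mathrm{end}}\cF$ replaces $L_{-}$ and $W_{-}$ by their
conjugates. Since $T$ is real, the conditions for $\cG^{\mathrm{end}}\cF$ are
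(\ref{pure}) and $T(\bar W_{\mp},L_{\pm},W_{\pm})=0$. By (\ref{W}), the pair
$(\cG,\cF)$ is thus $B_{n}$-generalized pseudo-K\"{a}hler if and only if
(\ref{pure}) holds and
\begin{equation}\label{mixed}
T(E_{\mp},L_{\pm},W_{\pm})=0 .
\end{equation}

{\it Step 2: the conditions (\ref{mixed}).} Let
$u=X+\alpha+\lambda\in\Gamma(E_{\mp})$, $v\in\Gamma(L_{\pm})$ and
$w\in\Gamma(W_{\pm})$. The two terms of (\ref{T}) containing $\nabla u$ vanish,
as $\nabla$ preserves $E_{\mp}$. By (\ref{def-D}),
$$
T(u,v,w)=\langle D_{X}v,w\rangle+\lambda F(v,w).
$$
For $u\in\Gamma(E_{-})$, the field $X$ is arbitrary and $\lambda=0$. For
$u\in\Gamma(E_{+})$, both $X$ and $\lambda$ are arbitrary. By (\ref{W}),
condition (\ref{mixed}) therefore means that $D$ preserves $L_{+}$ and $L_{-}$
and that $F(L_{-},W_{-})=0$.

A real metric connection which preserves $L$ also preserves $\bar L$ and
$(L\oplus\bar L)^{\perp}$. So $D$ preserves $L_{+}$ and $L_{-}$ if and only if
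$D\cF=0$. Moreover $L_{-}\wedge W_{-}=\Lambda^{2}W_{-}$, since $L_{-}$ has
corank at most one in $W_{-}$. Hence (\ref{mixed}) is equivalent to $D\cF=0$ and
$F\vert_{\Lambda^{2}W_{-}}=0$.

{\it Step 3: the conditions (\ref{pure}).} Assume $D\cF=0$, and let
$u,v\in\Gamma(L_{\pm})$ and $w\in\Gamma(W_{\pm})$. Then $D$ preserves $L$ and
$L^{\perp}$, so $\langle D_{\pi u}v,w\rangle$ and its cyclic permutations
vanish. From (\ref{T-cyclic}) and (\ref{def-D}) we get
$$
T(u,v,w)=\Theta(u,v,w)-\sum_{\mathrm{cyclic}}\Theta(\pi u,v,w).
$$
In the cyclic sum, the term $-\frac12H$ of $\Theta$ occurs three times and each
term of $\Phi$ occurs twice. The right-hand side is therefore the value on
$(u,v,w)$ of
$$
(\Phi-\tfrac12H)-(2\Phi-\tfrac32H)=\Omega .
$$
Since $L_{\pm}\wedge L_{\pm}\wedge W_{\pm}=\Lambda^{3}W_{\pm}$, condition
(\ref{pure}) becomes $\Omega\vert_{\Lambda^{3}W_{\pm}}=0$.
\end{proof}

\subsubsection{Application of the criterion}

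Assume now that $c^{2}\neq1$ everywhere. It remains to write out the conditions
of Theorem \ref{criterion} on $E_{+}$ and on $E_{-}$. The connection
$$
\nabla'_{Z}:=\nabla_{Z}-\tfrac12H(Z)
+\frac{cF(Z)\otimes\eta-J_{+}F(Z)\otimes\xi}{1-c^{2}}
$$
equals $\nabla^{+}$ for odd $n$ and $D^{+}$ for even $n$.

\begin{lem}\label{plus}
i) $D\cF=0$ on $E_{+}$ if and only if $\nabla'$ preserves $S_{+}$ and, for all
$Z$,
\begin{align}
\label{xi}&\nabla_{Z}\xi=\tfrac12H(Z,\xi)-J_{+}F(Z),\\
\label{eta}&\nabla_{Z}\eta=\tfrac12H(Z,\eta)+cF(Z),\qquad dc=\iota_{\eta}F .
\end{align}

ii) Suppose that (\ref{xi}) and (\ref{eta}) hold. Then
$\Omega\vert_{\Lambda^{3}W_{+}}=0$ if and only if
\begin{equation}\label{algebraic}
H\vert_{\Lambda^{3}S_{+}}=0,\quad
(\iota_{\xi}H-iF)\vert_{\Lambda^{2}S_{+}}=0,\quad
(\iota_{\eta}H-cF)\vert_{\Lambda^{2}S_{+}}=0,\quad
\mathcal L_{\eta}\xi=0 .
\end{equation}
\end{lem}

\begin{proof}
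i) The endomorphism $A:=(D_{Z}\cF)\vert_{E_{+}}$ is real and skew-symmetric. A
skew-symmetric endomorphism which vanishes on a hyperplane is zero. By Lemma
\ref{linear}, $e$, $p$, $S_{+}$ and $\bar S_{+}$ span a hyperplane in each fibre
of $(E_{+})_{\C}$. So $A=0$ if and only if $A$ annihilates $e$, $p$ and $S_{+}$.

By (\ref{D-plus}) and (\ref{block}),
$$
Ae=D_{Z}\xi+\cF(F(Z))=\nabla_{Z}\xi-\tfrac12H(Z,\xi)+J_{+}F(Z),
$$
so $Ae=0$ is (\ref{xi}).

Next, $Ap=-\cF D_{Z}p$. The section $p$ is either zero or a unit section
spanning $\mathrm{Ker}\,\cF$, in which case $D_{Z}p\perp\mathrm{Ker}\,\cF$. Thus
$Ap=0$ if and only if $D_{Z}p=0$. By (\ref{D-plus}) this is (\ref{eta}).

Finally, let $Y\in\Gamma(S_{+})$. Then $g(J_{+}F(Z),Y)=-iF(Z,Y)$, and so
$$
\nabla'_{Z}Y=\nabla_{Z}Y-\tfrac12H(Z,Y)+iF(Z,Y)V=D_{Z}Y+iF(Z,Y)(V+ie).
$$
As $V+ie\in\Gamma(L_{+})$, we obtain
$AY=(i-\cF)D_{Z}Y=(i-\cF)\nabla'_{Z}Y$. This vanishes if and only if
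$\nabla'_{Z}Y$ lies in $L_{+}\cap(TM)_{\C}=S_{+}$.

ii) By Lemma \ref{linear}, $W_{+}$ is spanned by $S_{+}$, $\xi+ie$ and $p$. On
$\Lambda^{3}S_{+}$ we have $\Omega=H$, and for $Y,Y'\in S_{+}$ the definition
(\ref{forms}) gives
\begin{align*}
\Omega(\xi+ie,Y,Y')&=H(\xi,Y,Y')-iF(Y,Y'),\\
\Omega(p,Y,Y')&=H(\eta,Y,Y')-cF(Y,Y'),\\
\Omega(p,\xi+ie,Y)&=H(\eta,\xi,Y)-cF(\xi,Y)+iF(\eta,Y).
\end{align*}
This accounts for the first three conditions in (\ref{algebraic}), and only the
last line is left. Applying (\ref{xi}) and (\ref{eta}) to
$\mathcal L_{\eta}\xi=\nabla_{\eta}\xi-\nabla_{\xi}\eta$, we find, for every
vector $Y$,
$$
g(\mathcal L_{\eta}\xi,Y)=H(\eta,\xi,Y)-cF(\xi,Y)+F(\eta,J_{+}Y).
$$
By (\ref{relations}), the right-hand side is zero for $Y=\xi$ and for $Y=\eta$.
For $Y\in S_{+}$ it equals $\Omega(p,\xi+ie,Y)$. Since $\mathcal L_{\eta}\xi$ is
real, it vanishes if and only if $\Omega(p,\xi+ie,Y)=0$ for all $Y\in S_{+}$.
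\end{proof}

\begin{proof}[Proof of Theorems \ref{odd} and \ref{even}]
On $E_{-}=TM$ we have $\cF=J_{-}$, $\Omega=H$ and
$D_{Z}=\nabla_{Z}+\frac12H(Z)$. As in Step 2 above, $D\cF=0$ on $E_{-}$ if and
only if this connection preserves $S_{-}$. By Theorem \ref{criterion}, the pair
$(\cG,\cF)$ is therefore $B_{n}$-generalized pseudo-K\"{a}hler if and only if
the conditions in both parts of Lemma \ref{plus} hold and
\begin{equation}\label{minus}
\nabla+\tfrac12H\ \text{ preserves } S_{-},\qquad
F\vert_{\Lambda^{2}W_{-}}=0,\qquad H\vert_{\Lambda^{3}W_{-}}=0 .
\end{equation}

Let $n$ be odd, so that $\xi=X_{+}$, $\eta=0$, $c=0$ and
$W_{-}=S_{-}\oplus\C X_{-}$. Condition (\ref{eta}) and the last two conditions
in (\ref{algebraic}) are empty. Since $J_{+}X_{+}=0$, equation (\ref{xi}) reads
$\nabla^{+}_{Z}X_{+}=-J_{+}F(Z)$. So Lemma \ref{plus} gives the conditions of
Theorem \ref{odd} on $S_{+}$ and $X_{+}$. The remaining ones are equivalent to
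(\ref{minus}). Indeed, if $\nabla^{-}$ preserves $S_{-}$, then it preserves the
line spanned by the unit field $X_{-}$, so $\nabla^{-}X_{-}=0$. Also, the real
$1$-form $\iota_{X_{-}}F$ annihilates $X_{-}$, so it is zero as soon as it
vanishes on $S_{-}$.

Let $n$ be even, so that $\xi=X_{-}$, $\eta=X_{+}$, $c=c_{+}$ and $W_{-}=S_{-}$.
Then (\ref{minus}) consists of the conditions of Theorem \ref{even} on $S_{-}$.
Equations (\ref{xi}) and (\ref{eta}) are the two formulas for $\nabla X_{\pm}$
and condition iii). The second condition in (\ref{algebraic}) is
$F=-i\,\iota_{X_{-}}H$ on $\Lambda^{2}S_{+}$, and in its presence the third
becomes $\iota_{X_{+}+ic_{+}X_{-}}H=0$ on $\Lambda^{2}S_{+}$. The other
conditions of Lemma \ref{plus} appear unchanged in Theorem \ref{even}.
\end{proof}

\begin{rem}\label{null}{\rm
The assumption $c^{2}\neq1$ served only to pass from $L_{+}$ to $S_{+}$. Theorem
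\ref{criterion} gives conditions on the components without it. By (\ref{D-plus})
and (\ref{block}), $D\cF=0$ on $E_{+}$ if and only if (\ref{xi}) holds and
$$
\nabla_{Z}J_{+}-\tfrac12\big(H(Z)J_{+}-J_{+}H(Z)\big)
=F(Z)\otimes\xi-\xi\otimes F(Z).
$$
The bundle $W_{+}=(\cF+i)(E_{+})_{\C}$ is spanned by $\xi+ie$ and the vectors
$J_{+}Y+iY-g(\xi,Y)e$, for $Y\in TM$. The conditions on $E_{-}$ are still
(\ref{minus}).

For example, if $n$ is even and $X_{\pm}=0$, then $u_{0}=\pm e$, and $Du_{0}=0$
forces $F=0$. What remains is that $\nabla\mp\frac12H$ preserves $J_{\pm}$ and
that $H$ vanishes on $\Lambda^{3}S_{\pm}$. These are Gualtieri's conditions
\cite{gualtieri-thesis}, in agreement with Remark 24 of \cite{CD}.}
\end{rem}

\end{document}
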